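\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tf}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\op}[1]{{\cal O}_{#1}}
\numberwithin{equation}{section}

\title{Third-order conformal hydrodynamics and holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the gradient expansion of an uncharged, parity-invariant
conformal fluid to all orders and give a generating function for the number
of its terms. In four dimensions there are 13 independent terms at third
order, rather than the 19 or 20 listed previously, and 73 at fourth order.
The existence of equilibrium fixes two of the third-order coefficients. We
then find the complete nonlinear third-order stress-energy tensor of the
fluid dual to Einstein gravity, in closed form, on an arbitrary curved
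background of any dimension $d\ge4$. For the strongly coupled ${\cal N}=4$
supersymmetric Yang-Mills plasma this gives all thirteen third-order
coefficients, of which five combinations were known.
\end{abstract}

\section{Introduction}

Hydrodynamics expresses the stress-energy tensor of a system near equilibrium
as a series in gradients of the temperature, the velocity and the metric.
Each order of the series poses two problems. One has to list the independent
terms allowed by symmetry, and one has to compute their coefficients from the
microscopic theory. In gauge theories with many colors thermal fluctuations
are suppressed~\cite{KY}, and both problems make sense at any order.

For conformal fluids they are solved at second order. Baier, Romatschke, Son,
Starinets and Stephanov~\cite{BRSSS} showed that there are five terms, and
computed three of the coefficients in strongly coupled ${\cal N}=4$
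supersymmetric Yang-Mills (SYM) theory. The fluid/gravity
correspondence~\cite{BHMR} supplied the other two, and was extended to any
dimension and to curved backgrounds in Refs.~\cite{HY1,BLMMS}.

Much less is known at third order. Grozdanov and Kaplis~\cite{GK} listed 20
conformal terms in $d=4$, and Diles, Mamani, Miranda and
Zanchin~\cite{Diles} listed 19 in general $d$. In ${\cal N}=4$ SYM theory five
combinations of the coefficients have been found~\cite{GK}, from linear
response (see also~\cite{BL}) and from Bjorken flow~\cite{BHS,HJW1}. These two
special situations have been pursued to much higher
orders~\cite{BL,HJW2,Arnaudo}, but they are insensitive to the remaining
third-order terms. To our knowledge the full third-order stress-energy tensor
has not been obtained for any holographic fluid.

Here we solve the first problem at every order, and the second at third order
for all fluids dual to pure Einstein gravity with $d\ge4$. In
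Sec.~\ref{sec:all} we find the independent data of a conformal flow and count
the terms of each order, Eq.~(\ref{molien}). In Sec.~\ref{sec:third} we give a
third-order basis, with 13 elements for $d=4$ and 16 for $d\ge5$, and derive
two constraints from equilibrium. In Sec.~\ref{sec:holo} we compute all the
coefficients from gravity. The main results are Eqs.~(\ref{result})
and~(\ref{sym}). We conclude in Sec.~\ref{sec:concl}.

\section{Conformal invariance and the derivative expansion}
\label{sec:all}

\subsection{The isothermal frame}

We use the signature $-+\dots+$, and set $n=d-1$ and
$h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. In the Landau frame
\begin{equation}
T^{\mu\nu}=\varepsilon u^\mu u^\nu+Ph^{\mu\nu}+\Pi^{\mu\nu},
\qquad \varepsilon=nP\propto T^d ,
\end{equation}
where $\Pi^{\mu\nu}$ is symmetric, transverse and traceless, and
$\Pi^\mu{}_\nu$ has Weyl weight $d$. We leave aside the Weyl anomaly, which
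has $d$ derivatives~\cite{BRSSS} and does not affect the third order.

Let $b=d/(4\pi T)$. The metric $b^{-2}g_{\mu\nu}$ and the velocity $bu^\mu$
are Weyl invariant. Up to a power of $b$, the Weyl-covariant tensors made from
$g,u,T$ are therefore exactly the ordinary tensors made from these two fields.
From now on $g$ and $u$ denote the rescaled fields. In this \emph{isothermal
frame} $b=1$ and all transport coefficients are constants. To return to the
original frame one multiplies $\Pi^\mu{}_\nu$ by $b^{-d}$. The rescaling is a
classical device for perfect fluids, and replaces here the Weyl-covariant
derivative of Ref.~\cite{Loga}.

We decompose
\begin{equation}
\nabla_\mu u_\nu=\sigma_{\mu\nu}+\omega_{\mu\nu}+\frac\theta n h_{\mu\nu}-u_\mu a_\nu ,
\end{equation}
so that $\sigma$ is half the shear tensor of Ref.~\cite{BRSSS}. Transverse
two-index tensors are multiplied as matrices, and $\tf{X}$ is the transverse,
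symmetric, traceless part of $X$. We write $D$ for the Lie derivative along
$u$. For symmetric traceless $X$ we define
\begin{equation}
\dot X=\tf{D(X^\mu{}_\nu)}=\tf{u{\cdot}\nabla X}+\omega X-X\omega .
\end{equation}

Let $x^i$ label the fluid worldlines, and let $e_i$ be the projection of
$\partial_i$ orthogonal to $u$. Then
\begin{equation}\label{comm}
[e_i,e_j]=2\omega_{ij}D,\qquad [D,e_i]=a_iD .
\end{equation}
The projected derivative $\nabla_i$ has the Christoffel symbols $\hat\Gamma$ of
$h_{ij}$, with $\partial_i$ replaced by $e_i$~\cite{Cattaneo}. The same
replacement defines the transverse curvature $\hat R^l{}_{jki}$, its
symmetrized Ricci tensor $\hat R_{ij}$ and the scalar $\hat R$. We abbreviate
\begin{equation}
S=\tf{\hat R_{ij}}-d\tf{\omega^2},\qquad
v_i=\nabla^j\sigma_{ij},\qquad y_i=\nabla^j\omega_{ij},\qquad
|X|^2=X_{ij}X^{ij}.
\end{equation}
In terms of the spacetime Ricci tensor (see Appendix~\ref{app:ricci}),
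\begin{equation}\label{Scov}
S=\tf{R_{ij}}-\dot\sigma-\theta\sigma-(d-2)\tf{\omega^2}+\tf{\nabla a+aa}.
\end{equation}

Since $\varepsilon$ and $P$ are constant, the ideal equations of motion are
$\theta=0$ and $a_i=0$. With $\Pi=-2\eta\sigma+\dots$ they become
\begin{equation}\label{eom}
\theta=\frac{2\eta}{\varepsilon+P}|\sigma|^2+O(\partial^3),\qquad
a_i=\frac{2\eta}{\varepsilon+P}\,v_i+O(\partial^3).
\end{equation}
Thus $\theta$ and $a$ are of \emph{second} order.

\subsection{Independent data}
\label{sec:data}

As usual, two terms of the same order are identified if they agree on all
solutions of the ideal equations, in all backgrounds. Let $N_k$ be the number
of independent parity-even terms in $\Pi$ with $k$ derivatives. To find it we
solve the ideal equations, which removes the need to search for identities.

The equation $a=0$ says that $Du_\mu=0$. The general local solution is
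therefore $u=\partial_t$ with
\begin{equation}\label{normal}
ds^2=-\big(dt+{\cal A}_i(x)dx^i\big)^2+h_{ij}(t,x)dx^idx^j,\qquad
\partial_t\det h=0 .
\end{equation}
The last condition is solved by $h=h_0^{1/2}e^{2tX}h_0^{1/2}$, where
$h_0(x)=h(0,x)$ and $X(t,x)$ is any symmetric traceless matrix. The remaining
coordinate freedom is $t\to t+f(x)$, $x\to x+\xi(x)$.

Put the point of interest at the origin. Linear $f$ and $\xi$ set
${\cal A}_i(0)=0$ and $h_0(0)=1$, and leave an $O(n)$ rotation free. Next take
$f$ and $\xi$ homogeneous of degree $m+1\ge2$. They shift the degree-$m$ Taylor
terms of ${\cal A}_i$ and $h_{0ij}$ by $\partial_if$ and
$\partial_i\xi_j+\partial_j\xi_i$, and do not change lower terms. The maps
\begin{equation}
f\mapsto x^i\partial_if=(m+1)f,\qquad
\xi_j\mapsto x^i(\partial_i\xi_j+\partial_j\xi_i)=m\xi_j+\partial_j(x{\cdot}\xi)
\end{equation}
are invertible. For the second one, contraction with $x^j$ shows that an
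element of the kernel has $x{\cdot}\xi=0$, and hence $\xi=0$. So there is a
unique choice, order by order, for which
\begin{equation}\label{radial}
x^i{\cal A}_i=0,\qquad x^ih_{0ij}=x^j .
\end{equation}

Let $V=\bigoplus_kV_k$ be the space of Taylor coefficients of ${\cal A}$,
$h_0-1$ and $tX$, subject to (\ref{radial}) and graded by degree. There are no
further relations, because any polynomial choice of these functions gives an
ideal flow near the origin. A term of order $k$ in $\Pi$ thus defines an
$O(n)$-equivariant polynomial of weight $k$ on $V$, with values in symmetric
traceless tensors. The term is trivial precisely when this polynomial is zero.

Conversely, every such polynomial comes from a covariant term. Consider at the
origin the tensors
\begin{equation}\label{letters}
\nabla_{(i_1}\!\cdots\nabla_{i_m)}\,\omega_{ij},\qquad
\nabla_{(i_1}\!\cdots\nabla_{i_m)}\,\hat R_{ijkl},\qquad
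\nabla_{(i_1}\!\cdots\nabla_{i_m)}\,\sigma^{(p)}_{ij},
\end{equation}
where $\sigma^{(p)}$ carries $p$ dots. Their linear parts determine the Taylor
coefficients of ${\cal A}$, $h_0$ and $X$, respectively. For the first two this
is the familiar property of the radial gauge and of normal
coordinates~\cite{ABP}. Their nonlinear parts contain only coefficients of
lower weight. By induction, each coefficient is a polynomial in the tensors
(\ref{letters}). Hence these tensors are free variables, restricted only by
their linearized symmetries and Bianchi identities. By Weyl's theorem on
$O(n)$ invariants, all terms in $\Pi$ are their contractions.

\subsection{The number of transport coefficients}

For $O\in O(n)$, let $\chi_1$ and $\chi_2$ be the characters of the vector and
of the symmetric traceless tensor. Polynomials in $x$, weighted by
$q^{\rm degree}$, have character $\Delta=1/\det(1-qO)$. The graded character of
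$V$ is
\begin{equation}\label{single}
{\cal F}(q,O)=\frac{q\chi_2\Delta}{1-q}
+\Big[\chi_1\Delta-\frac{\Delta-1}{q}\Big]
+\Big[(\chi_2+1)(\Delta-1)-\chi_1\frac{\Delta-1-q\chi_1}{q}\Big].
\end{equation}
The three terms count $tX$, then ${\cal A}$ modulo $f$, then $h_0$ modulo
$\xi$. The Molien-Weyl formula, which is used in the same way for operator
bases in effective field theory~\cite{HLMM}, now gives
\begin{equation}\label{molien}
\sum_{k\ge1}N_kq^k=\int_{O(n)}\!dO\;\chi_2(O)\,
\exp\sum_{m\ge1}\frac{{\cal F}(q^m,O^m)}{m},
\end{equation}
with normalized Haar measure. For $d=4$ the series is
$q+5q^2+13q^3+73q^4+\dots$ (Appendix~\ref{app:count}).

We can also bound the growth of $N_k$. Since $\dim V_m\le Cm^{d-1}$, the
series $\prod_m(1-q^m)^{-\dim V_m}$ that counts all polynomials on $V$ is at
most $\exp(C'\epsilon^{-d})$ at $q=e^{-\epsilon}$. Hence
$N_k\le\exp(k\epsilon+C'\epsilon^{-d})$, and $\epsilon=k^{-1/(d+1)}$ gives
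\begin{equation}
\ln N_k=O\big(k^{d/(d+1)}\big).
\end{equation}
Factorial growth of the number of coefficients has been mentioned as a possible
cause of the divergence of the gradient expansion (see~\cite{HSSSW}). It does
not occur for these fluids.

\section{Third-order hydrodynamics of a conformal fluid}
\label{sec:third}

\subsection{Third-order terms}

The first-order variables $\sigma$ and $\omega$ have two indices each. Through
third order, therefore, a variable with an odd number of indices cannot
contribute to $\Pi$. At second order we recover five terms, and we write
\begin{equation}\label{const}
\Pi=-2\eta\sigma+\beta_1\dot\sigma+\beta_2\tf{\sigma^2}+\beta_3\tf{\omega\sigma}
+\kappa S-\lambda_3\tf{\omega^2}+\sum_Ic_I\op I+O(\partial^4).
\end{equation}
Here $\kappa$ and $\lambda_3$ are the coefficients so named in
Ref.~\cite{BRSSS}. The third-order terms $\op I$ fall into three classes.

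\emph{Linear terms.} The contractions are $\ddot\sigma$, $\nabla^2\sigma$,
$\tf{\nabla v}$ and $\tf{\nabla y}$. The second and third are independent,
since $\sigma$ can be a transverse wave. The variation of the Ricci tensor
gives $\dot S=2\tf{\nabla v}-\nabla^2\sigma$ up to products, so we may use
$\dot S$ in place of $\nabla^2\sigma$.

\emph{Bilinear terms.} The second-order variables are $\dot\sigma$, $S$,
$\hat R$ and, for $n\ge4$, the Weyl part $\hat C$ of the transverse curvature.
Each has one contraction with $\sigma$. Only $\dot\sigma$ and $S$ give a
symmetric tensor when contracted with $\omega$.

\emph{Cubic terms.} The matrices $\omega^3$ and $\sigma\omega\sigma$ are
antisymmetric. This leaves two terms of type $\sigma^3$, one of type
$\sigma^2\omega$, and three of type $\sigma\omega^2$.

The complete list is
\begin{equation}\label{basis}
\begin{aligned}
\op1&=\ddot\sigma, &\op2&=\dot S, &\op3&=\tf{\nabla v}, &\op4&=\tf{\nabla y},\\
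\op5&=\hat R\,\sigma, &\op6&=|\sigma|^2\sigma, &\op7&=|\omega|^2\sigma,
 &\op8&=\tf{\sigma\omega^2+\omega\sigma\omega},\\
\op9&=\tf{\sigma\dot\sigma}, &\op{10}&=\tf{\omega\dot\sigma},
 &\op{11}&=\tf{\sigma S}, &\op{12}&=\tf{\omega S},\\
\op{13}&=\tf{\omega\sigma^2}, &\op{14}&=\tf{\omega\sigma\omega},
 &\op{15}&=\tf{\sigma^3}, &\op{16}&=\hat C_{ikjl}\sigma^{kl}.
\end{aligned}
\end{equation}
For $d=4$ one has $\hat C=0$. The Cayley-Hamilton identity for the traceless
$3\times3$ matrix $\sigma+\omega$ also gives
\begin{equation}
\op{14}=\tfrac12\op7+2\op8,\qquad \op{15}=\tfrac12\op6 .
\end{equation}

There are no other relations. By Sec.~\ref{sec:data}, a relation can only
connect terms made of the same variables, and two cubic groups remain to be
examined. Take $\omega_{12}=-\omega_{21}=1$, with the other components zero. If
$\sigma$ has only a $12$, only a $13$, or only a $34$ component, then
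$(\op7,\op8,\op{14})$ equals $(2,0,1)\sigma$, $(2,-\frac12,0)\sigma$ or
$(2,0,0)\sigma$, respectively. The rank is thus two for $n=3$ and three for
$n\ge4$. For $n\ge4$ the choices $\sigma={\rm diag}(1,-1,0,0)$ and
${\rm diag}(1,-1,1,-1)$ separate $\op6$ from $\op{15}$.

Hence $\op1,\dots,\op{13}$ form a basis for $d=4$, and $\op1,\dots,\op{16}$ form
a basis for $d\ge5$. The longer lists of Refs.~\cite{GK,Diles} must contain
redundant terms.

\subsection{Equilibrium}
\label{sec:equil}

Consider equilibrium on a stationary background. In the Weyl frame where the
Killing vector has unit norm, the metric is (\ref{normal}) with $h$ independent
of $t$. The stress-energy tensor is then the variation of a local
functional~\cite{Banerjee,Jensen},
\begin{equation}\label{partition}
\int\! d^dx\,\sqrt h\,\big[P+f_1\hat R+f_2|\omega|^2+O(\partial^4)\big].
\end{equation}
There is no third-order term, because $\nabla^i\nabla^j\omega_{ij}$,
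$\hat R^{ij}\omega_{ij}$ and $\tr\omega^3$ vanish. So $T^{\mu\nu}$ has no
third-order part when expressed through the background.

Varying $h_{ij}$ gives $\tf{T_{ij}}=-2f_1\tf{\hat R_{ij}}+4f_2\tf{\omega^2}$.
Comparison with (\ref{const}) yields
\begin{equation}\label{f12}
f_1=-\kappa/2,\qquad f_2=-(d\kappa+\lambda_3)/4 .
\end{equation}
Varying ${\cal A}_i$, with $\omega_{ij}=-\partial_{[i}{\cal A}_{j]}$, gives an
energy flux $2f_2y_i$. The Landau velocity therefore differs from the Killing
direction by $\delta u_i=2f_2y_i/(\varepsilon+P)$, and has the third-order shear
$\tf{\nabla\delta u}$. The shifts of velocity and temperature change the
second-order terms of (\ref{const}) only at fourth order. We conclude that
$-2\eta\tf{\nabla\delta u}+c_4\op4+c_{12}\op{12}=0$. Since ${\cal A}$ and $h$
are arbitrary,
\begin{equation}\label{constraints}
c_4=-\frac{\eta\,(d\kappa+\lambda_3)}{\varepsilon+P},\qquad c_{12}=0 .
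\end{equation}
At most eleven third-order coefficients are thus free in four dimensions.

\subsection{Linear response and Bjorken flow}
\label{sec:probes}

We record, for $d=4$, which coefficients the standard probes measure.
Perturbations are proportional to $e^{\nu t+ikz}$, in units $\pi T=1$. A metric
perturbation $\delta g_{xy}$ leaves the fluid at rest and induces
\begin{equation}\label{kubo}
\Pi_{xy}=\tfrac12\big(-2\eta\nu+\beta_1\nu^2+\kappa k^2
+c_1\nu^3+c_2\nu k^2\big)\,\delta g_{xy}.
\end{equation}
A shear wave in flat space has $S=0$ and $\op3=-\op4=-\frac12k^2\sigma$. A sound
wave has $S=-k^2\sigma/(3\nu)$, $\op3=-\frac23k^2\sigma$ and $\op4=0$. The
respective dispersion relations, through $k^4$, follow from
\begin{align}
(\varepsilon+P)\,\nu&=\tfrac12k^2\big[-2\eta+\beta_1\nu-\tfrac12(c_3-c_4)k^2\big],
\label{shear}\\
(\varepsilon+P)\big(\nu^2+\tfrac13k^2\big)&=\tfrac23k^2\big[-2\eta\nu+\beta_1\nu^2
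-\tfrac13\kappa k^2+c_1\nu^3-\tfrac13(c_2+2c_3)\nu k^2\big].\label{sound}
\end{align}

For Bjorken flow with proper time $t$, put $\ell=1/(\pi Tt)$ and
$f=d\ln(Tt)/d\ln t$. Then $\sigma=\ell\,{\rm diag}(\frac23,-\frac13,-\frac13)$,
$\dot\sigma=-f\ell\sigma$ and $\theta=(3f-2)\ell$. Energy conservation reads
\begin{equation}\label{bjorken}
(\varepsilon+P)(3f-2)=\tfrac23\big[2\eta\ell+\beta_1f\ell^2
-\big(\tfrac89c_1+\tfrac23c_6\big)\ell^3\big]+O(\ell^4).
\end{equation}
These probes determine $c_1,c_2,c_3,c_4$ and $c_6$. They do not involve the
other eight coefficients.

\section{Third-order hydrodynamics of the strongly coupled plasma}
\label{sec:holo}

We now consider the fluid dual to the equations $R_{MN}=-d\,g_{MN}$ in $d+1$
dimensions, with $d\ge4$ and $16\pi G_N=1$. Then $P=1$ and $\varepsilon+P=d$. We
rely on one result of Refs.~\cite{BHMR,BLMMS}: for each solution of the
hydrodynamic equations there is, order by order in gradients, a bulk solution
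that is local in the fluid variables and smooth at the future horizon. We shall
find its third-order stress-energy tensor without solving for the third-order
metric.

\subsection{Einstein equations}

In ingoing coordinates, with $u=u_\mu dx^\mu$, the metric is
\begin{equation}\label{bulk}
ds^2=-2u\,(dr+W_idx^i)-A\,u^2+G_{ij}dx^idx^j,\qquad
G=\Sigma^{2/n}\,h\,e^{2H},
\end{equation}
where $H$ is symmetric and traceless with respect to $h$. We expand
\begin{equation}
A=A_0+A_2+\dots,\quad A_0=r^2-r^{2-d},\quad
\Sigma=r^n(1+\phi+\dots),\quad H=F(r)\sigma+H_2+\dots
\end{equation}
There are no first-order scalars or vectors, so $A_2$, $\phi$ and $W$ are of
second order. At infinity $H$, $\phi$ and $W/r^2$ vanish. We fix the freedom to
shift $r$ by requiring that $\Sigma/r^n$ have no $1/r$ term.

A prime denotes $\partial_r$. Put $K_r=\frac12G^{-1}G'$, $K_t=\frac12G^{-1}DG$
and $L_i=a_i-W_i'$. Appendix~\ref{app:ricci} shows that the $ij$, $rr$ and $ri$
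Einstein equations are
\begin{gather}
\big[\Sigma(AK_r+K_t)\big]'+(D+\theta)(\Sigma K_r)
=\Sigma\Big\{d+G^{-1}\big(\hat R_{ij}[G]-2A\,\omega G^{-1}\omega
-\nabla_{(i}L_{j)}\big)\Big\}+O(\partial^4),\label{Eij}\\
\tr K_r'+\tr K_r^2+\tr(G^{-1}\omega)^2=0,\label{Err}\\
r^{-n}\big[r^{n+2}(W/r^2)'\big]'=-\frac{n}{r}\,a-2F'v+\frac{2}{r^2}\,y
+O(\partial^3).\label{Eri}
\end{gather}
Here $\omega$ has lower indices, and $\hat R_{ij}[G]$ is built from $G$ with the
derivatives $E_i=e_i-W_i\partial_r$.

In the Fefferman-Graham expansion, $T_{\mu\nu}$ equals $d$ times the coefficient
$g_{(d)\mu\nu}$, up to terms with $d$ derivatives~\cite{dHSS}. Transform this
expansion to the gauge (\ref{bulk}). By scaling, the terms of relative order
$r^{-d}$ either contain $T_{\mu\nu}$ linearly and without derivatives, or contain
$d$ derivatives of $g$ and $u$. The latter are negligible for $d\ge4$. The former
can be found by taking $T_{\mu\nu}$ constant in flat space, which gives
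\begin{equation}\label{dict}
A\supset-\frac{T_{uu}}{n}\,r^{2-d},\qquad
W_i\supset\frac{T_{ui}}{d}\,r^{2-d},\qquad
H\supset\frac{\Pi}{2d}\,r^{-d}.
\end{equation}
The Landau conditions thus forbid $r^{2-d}$ terms in $A_2$ and $W$.

We write $\FP$ for the coefficient of $r^0$ at large $r$, and $\FP\!\int$ for
this coefficient in an integral from $1$ to $r$. Two integrals will recur:
\begin{equation}\label{ints}
\FP\!\int r^{n-2}=-\frac1{d-2},\qquad
\FP\!\int r^{n-4}A_0=-\frac d{2(d-2)} .
\end{equation}

\subsection{Tensor channel}

At first order the traceless part of (\ref{Eij}) is $[r^n(A_0F'+1)]'=0$.
Regularity at $r=1$ requires
\begin{equation}\label{F}
r^nA_0F'=1-r^n,\qquad F=\frac1r-\frac1{d\,r^d}+\dots,\qquad F'(1)=-\frac nd .
\end{equation}
Thus $\eta=1$. By (\ref{eom}), $\theta=2|\sigma|^2/d$ and $a=2v/d$ at leading
order.

Now apply $\tf{\cdot}$ to (\ref{Eij}) and keep all terms through third order.
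In $K_r$ and $K_t$, single commutators of symmetric matrices are antisymmetric
and drop out. Double commutators start at fourth order, because the leading
term of $H$ is proportional to $\sigma$. Hence $\tf{K_r}=H'$ and
$\tf{K_t}=\sigma+\dot H$.

On the right-hand side we need only $G=r^2(h+F\,Dh)+O(\partial^2)$. The term
$r^2h$ gives
\begin{equation}
Z=r^{n-2}\tf{\hat R_{ij}}-2r^{n-4}A_0\tf{\omega^2}.
\end{equation}
The term $F\,Dh$ gives $F\dot Z$. Indeed, $D$ commutes with $e_i$ and annihilates
$\omega_{ij}$, up to terms containing $a$, and these contribute at fourth order.
Finally, $E_i\ln r=-W_i/r$. The formula for a conformal rescaling then adds
$(n-2)\tf{\nabla W}/r$ to the traceless part of $\hat R_{ij}[G]$. Altogether,
with $J=\Sigma(AH'+\sigma+\dot H)$,
\begin{equation}\label{master}
J'=Z+F\dot Z-r^n(\dot H'+\theta H')
+\big\langle\nabla\big[(r^{n-2}W)'-r^{n-2}a\big]\big\rangle+O(\partial^4).
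\end{equation}

At second order this is $(r^nA_0H_2'+r^nF\dot\sigma)'=Z-r^nF'\dot\sigma$. Define
\begin{equation}
Y(r)=-\int_1^r(1+r^n)F'\,dr
=\int_1^r\Big[r^{d-3}+\frac{r^{d-2}-1}{r(r^d-1)}\Big]dr .
\end{equation}
The regular solution that vanishes at infinity is $H_2=p\,\dot\sigma+U$, where
\begin{equation}\label{H2}
p'=\frac{Y}{r^nA_0}+FF',\qquad
U=-\frac{S}{d-2}\int_r^\infty\!\frac{r^{d-2}-1}{r(r^d-1)}\,dr
-\frac{\tf{\omega^2}}{2r^2}.
\end{equation}
Note that $(r^nA_0U')'=Z$. We shall express the results through the constant
\begin{equation}
\tau=\int_1^\infty\!\frac{r^{d-2}-1}{r(r^d-1)}\,dr=\frac{\psi(1)-\psi(2/d)}{d},
\qquad \FP Y=\tau-\frac1{d-2},
\end{equation}
where $\psi$ is the digamma function.

\subsection{Scalar and vector channels}

At second order, Eq.~(\ref{Err}) and the trace of Eq.~(\ref{Eij}) are
\begin{gather}
(r^2\phi')'=\rho,\qquad \rho\equiv r^{-2}|\omega|^2-r^2F'^2|\sigma|^2,\label{phi}\\
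\big[nr^{n-1}A_2+A_0(r^n\phi)'+2\theta r^n\big]'
=nd\,r^n\phi+r^{n-2}\hat R+2r^{n-4}A_0|\omega|^2 .\label{A2}
\end{gather}
These equations, together with (\ref{Eri}), (\ref{H2}) and the Landau
conditions, imply at large $r$
\begin{equation}\label{asym}
\begin{aligned}
\phi&={\rm const}\cdot r^{-2}+O(r^{-d-1}), &
A_2&=-2\theta r/n+{\rm const}+O(r^{1-d}),\\
H_2&={\rm const}\cdot r^{-2}+O(r^{-d}), &
W&=ra+{\rm const}+O(r^{1-d}).
\end{aligned}
\end{equation}

Only two horizon values will be needed. The first is
\begin{equation}
\alpha=\phi(1)+A_2(1)F'(1)=\phi(1)-\frac nd A_2(1).
\end{equation}
Equation (\ref{phi}) gives $nd\,r^n\phi=(nr^d\phi-r^{d+1}\phi')'+r^n\rho$, so
(\ref{A2}) becomes
\begin{equation}
\begin{split}
M'&=r^n\rho+r^{n-2}\hat R+2r^{n-4}A_0|\omega|^2,\\
M&\equiv nr^{n-1}A_2-n\phi+(2r^{d+1}-r)\phi'+2\theta r^n .
\end{split}
\end{equation}
By (\ref{asym}), $\FP M=0$, and so $M(1)=-\FP\!\int M'$. On the other hand,
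$M(1)=-d\,\alpha+\phi(1)+\phi'(1)+2\theta$, and (\ref{phi}) gives
$\phi(1)+\phi'(1)=-\int_1^\infty\rho\,dr/r$. Using $r^n-1/r=r^{n-2}A_0$ and
Eqs.~(\ref{ints}) and (\ref{F}), we find
\begin{equation}\label{alpha}
\alpha=\frac{2\theta}d-\frac{\hat R}{d(d-2)}-\frac{3|\omega|^2}{2(d-2)}
+\frac{|\sigma|^2}d\,\FP\!\int(r^n-1)F' .
\end{equation}

The second value is $W(1)$. Let $I=r^{n+2}(W/r^2)'$, so that $\FP I=0$.
Integration by parts gives
$W(1)=-\int_1^\infty r^{-d-1}I\,dr=d^{-1}\FP\!\int(1-r^{-d})I'$. Inserting $I'$
from (\ref{Eri}),
\begin{equation}\label{W1}
W(1)=a-\frac{2n}{d(d-2)}\,v-\frac{y}{d-2}.
\end{equation}

\subsection{The stress-energy tensor}

By (\ref{F}) and (\ref{asym}), the only part of $J$ with an $r^0$ term is
$r^nA_0H'$. Equation (\ref{dict}) then gives $\Pi=-2\FP J$. At the horizon the
third-order part of $H$ drops out of $J$, since it is smooth and $A_0(1)=0$.
Thus $J(1)=(1+\alpha)\sigma+\dot H(1)$. Integrating (\ref{master}), we obtain
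\begin{equation}\label{Pi}
\Pi=-2(1+\alpha)\sigma
+2\FP\!\int\Big[(1+r^n)\dot H'+\theta r^nF'\sigma-Z-F\dot Z\Big]
+2\Big\langle\nabla\Big(W(1)-\frac a{d-2}\Big)\Big\rangle .
\end{equation}
The second-order part is $-2(\FP Y)\dot\sigma+2S/(d-2)$, that is,
\begin{equation}\label{second}
\beta_1=\frac2{d-2}-2\tau,\qquad \kappa=\frac2{d-2},\qquad
\beta_2=\beta_3=\lambda_3=0 .
\end{equation}
The third-order part consists of four pieces. The boundary terms in the
integrations by parts below vanish at $r=1$ and have no $r^0$ term at infinity.

\emph{Gradients of vectors.} By (\ref{W1}) and $a=2v/d$, the last term of
(\ref{Pi}) is
\begin{equation}
-\frac8{d(d-2)}\,\op3-\frac2{d-2}\,\op4 .
\end{equation}

\emph{Scalars times $\sigma$.} By (\ref{alpha}) and $\theta=2|\sigma|^2/d$, these
terms add up to
\begin{equation}
\frac2{d(d-2)}\,\op5-\Big(\frac8{d^2}+\frac2d\FP Y\Big)\op6+\frac3{d-2}\,\op7 .
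\end{equation}

\emph{Terms with $U$ and $Z$.} From $Z=(r^nA_0U')'$ and (\ref{F}) we have
$-\FP\!\int F\dot Z=\FP\!\int(1-r^n)\dot U'$. The sum of the two terms is
therefore
\begin{equation}
4\int_1^\infty\dot U'\,dr=-4\dot U(1)=\frac{4\tau}{d-2}\,\op2-4\,\op8 .
\end{equation}
In the last step we used $\tf{D(h^{-1}\omega h^{-1}\omega)}=-2\op8$, which holds
at this order because $D\omega_{ij}=0$ on ideal flows.

\emph{The term with $p$.} Equation (\ref{H2}) gives
$(1+r^n)p'=2Y/(r^nA_0)-(FY)'$. The coefficient of $\ddot\sigma$ is thus
\begin{equation}
c_1=4\int_1^\infty\!\frac{Y\,dr}{r(r^d-1)}
=\frac{4\tau}{d-2}-\frac4{d^2}\int_0^1\frac{z^{2/d-1}-1}{1-z}\,\ln(1-z)\,dz .
\end{equation}
Here the second term of $Y$ was integrated by parts, and $z=r^{-d}$. The last
integral is the coefficient of $\epsilon$ in the Euler beta function
$B(2/d,\epsilon)$, namely $\frac12[d^2\tau^2+\psi'(1)-\psi'(2/d)]$.

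Collecting the pieces, we have for every $d\ge4$
\begin{equation}\label{result}
\boxed{\;\begin{gathered}
c_1=\frac{4\tau}{d-2}-2\tau^2+\frac2{d^2}\Big[\psi'\Big(\frac2d\Big)-\frac{\pi^2}6\Big],
\qquad c_2=\frac{4\tau}{d-2},\\
c_3=-\frac8{d(d-2)},\qquad c_4=-\frac2{d-2},\qquad c_5=\frac2{d(d-2)},\\
c_6=\frac2{d(d-2)}-\frac8{d^2}-\frac{2\tau}d,\qquad c_7=\frac3{d-2},
\qquad c_8=-4,\\
c_9=c_{10}=\dots=c_{16}=0 .
\end{gathered}\;}
\end{equation}
In the original frame the unit of these coefficients is $\eta b^2$.

For ${\cal N}=4$ SYM theory at infinite $N_c$ and 't~Hooft coupling we have
$d=4$, $\tau=\frac12\ln2$ and $P=\pi^2N_c^2T^4/8$. The full dissipative stress
through third order is
\begin{equation}\label{sym}
\begin{split}
\frac{\Pi}{P}={}&-2\sigma+(1-\ln2)\,\dot\sigma+S\\
&+\Big(\frac{\pi^2}{24}+\ln2-\frac{\ln^22}2\Big)\ddot\sigma+(\ln2)\,\dot S
-\tf{\nabla v}-\tf{\nabla y}\\
&+\Big(\frac14\hat R-\frac{1+\ln2}4|\sigma|^2+\frac32|\omega|^2\Big)\sigma
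-4\tf{\sigma\omega^2+\omega\sigma\omega}.
\end{split}
\end{equation}
Both sides carry one upper and one lower index, and the right-hand side is
evaluated in the physical metric multiplied by $(\pi T)^2$.

\subsection{Comparison with known results}

\emph{Second order.} Combine Eq.~(\ref{Scov}) with the Ricci identity
\begin{equation}
\tf{R_{iuju}}=\tf{-u{\cdot}\nabla\sigma-\sigma^2-\omega^2
-2\theta\sigma/n+\nabla a+aa}.
\end{equation}
One finds that the second-order stress of Ref.~\cite{BLMMS}, Eq.~(1.3), equals
ours plus $\beta_1\theta\sigma/n+2\frac{d-3}{d-2}\tf{\nabla a+aa}$. The
difference is of third order, so the two agree. A reader who keeps the
second-order terms in the form of that reference should replace
\begin{equation}
c_3\to c_3-\frac{4(d-3)}{d(d-2)},\qquad c_6\to c_6-\frac{2\beta_1}{d(d-1)} .
\end{equation}

\emph{Linear response.} For $d=4$, Eqs.~(\ref{shear}) and (\ref{sound}) give
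\begin{align}
\nu&=-\frac{k^2}4-\frac{1-\ln2}{32}\,k^4+\dots,\\
\nu&=\pm\frac{ik}{\sqrt3}\Big(1+\frac{3-2\ln2}{24}k^2\Big)-\frac{k^2}6
-\frac{\pi^2-24+24\ln2-12\ln^22}{864}\,k^4+\dots
\end{align}
The first line is the shear pole computed from gravity in Ref.~\cite{BRSSS},
including the $k^4$ term that second-order hydrodynamics failed to reproduce.
The second agrees with Refs.~\cite{BL,GK}. The numbers $c_1$ and $c_1+c_2$,
measured by (\ref{kubo}), are those in Eqs.~(7) and (6) of Ref.~\cite{GK}.

\emph{Bjorken flow.} Equation (\ref{bjorken}) gives
\begin{equation}
f=\frac23+\frac\ell9+\frac{1-\ln2}{27}\,\ell^2
+\frac{15-2\pi^2-45\ln2+24\ln^22}{972}\,\ell^3+\dots,
\end{equation}
which is the result of Ref.~\cite{BHS}, as quoted in Eq.~(4) of
Ref.~\cite{HJW1}. None of these known results was used in our derivation.

\emph{Equilibrium.} The coefficients (\ref{second}) and (\ref{result}) satisfy
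both constraints (\ref{constraints}) for all $d$. The new coefficients $c_5$ and
$c_7$ also have a thermodynamic meaning. Since $f_{1,2}\propto T^{d-2}$, the
functional (\ref{partition}) gives the entropy and energy densities
\begin{equation}
Ts=d\,P+(d-2)\big(f_1\hat R+f_2|\omega|^2\big),\qquad
\varepsilon=nP+(d-3)f_1\hat R+(d-5)f_2|\omega|^2 .
\end{equation}
At fixed $\varepsilon$, curvature and vorticity therefore multiply $s$ by
$1+(f_1\hat R+3f_2|\omega|^2)/(d\,P)$. By (\ref{f12}) and (\ref{second}) this
equals $1-\frac12(c_5\hat R+c_7|\omega|^2)$, the factor by which $\op5$ and $\op7$
rescale the viscosity. These two terms thus preserve $\eta/s=1/4\pi$.

\section{Conclusion}
\label{sec:concl}

We have counted the terms in the gradient expansion of an uncharged conformal
fluid at every order, and computed all third-order coefficients for the fluids
dual to Einstein gravity with $d\ge4$. Equation (\ref{sym}) completes the
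third-order hydrodynamics of the strongly coupled ${\cal N}=4$ SYM plasma at zero
$R$-charge density, for arbitrary flows and backgrounds.

Only eight terms of the basis (\ref{basis}) occur, whatever the dimension. This
is the third-order counterpart of the relations $\beta_2=\beta_3=0$, which contain
the Haack-Yarom identity~\cite{HY2}. Equilibrium explains the vanishing of
$c_{12}$. We have not determined whether the other zeros survive at finite
coupling, or whether the second law and the Onsager relations impose constraints
beyond (\ref{constraints}) on a general conformal fluid.

\appendix

\section{The bulk Ricci tensor}
\label{app:ricci}

The surfaces of constant $x^i$ in (\ref{bulk}) are spanned by $D$ and
$\partial_r$, with inner products $D{\cdot}D=-A$, $D{\cdot}\partial_r=1$ and
$\partial_r{\cdot}\partial_r=0$. Let $\alpha,\beta$ label coordinates on them. The
vectors $E_i$ are orthogonal to these surfaces. By (\ref{comm}), the brackets
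\begin{equation}\label{brackets}
\begin{gathered}
{}[E_i,E_j]=2\omega_{ij}D-2E_{[i}W_{j]}\partial_r,\\
[\partial_r,E_i]=-W_i'\partial_r,\qquad [D,E_i]=a_iD-(DW_i)\partial_r
\end{gathered}
\end{equation}
are tangent to them. The bulk connection $\bar\nabla$ therefore satisfies
\begin{equation}
\bar\nabla_iE_j=\hat\Gamma^k_{ij}[G]E_k-B^\alpha_{ij}\partial_\alpha,\qquad
\bar\nabla_\alpha E_i=B_{\alpha i}{}^jE_j+L_{i\alpha}{}^\beta\partial_\beta .
\end{equation}
Here $B_\alpha=K_\alpha+\Omega_\alpha$, with
$K_{\alpha ij}=\frac12\partial_\alpha G_{ij}$ and
$\Omega^\alpha_{ij}\partial_\alpha=-\frac12[E_i,E_j]$, and $2L_{i\alpha\beta}$ is the
Lie derivative of the metric along $E_i$. In this appendix Latin indices are
moved with $G$. From (\ref{brackets}), $L_{irr}=0$ and $2L_{irD}=a_i-W_i'$. All
components of $L_{i\alpha\beta}$ are $O(\partial^2)$, and its trace is
$L_i=a_i-W_i'$.

The trace of $R(E_k,E_i)E_j$ over $k$, and that of $R(\partial_\alpha,E_i)E_j$ over
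$\alpha$, are respectively
\begin{gather}
\hat R^k{}_{jki}[G]-(\tr K_\alpha)B^\alpha_{ij}+(B_\alpha B^\alpha)_{ij}
+2(B_\alpha\Omega^\alpha)_{ji},\\
-\nabla_\alpha B^\alpha_{ij}+(B_\alpha B^{\alpha T})_{ij}-\nabla_iL_j
-L_{i\alpha\beta}L_j^{\alpha\beta},
\end{gather}
where $\nabla_\alpha$ is the derivative on the surface and acts only on Greek
indices. In the symmetric part of the sum, the matrix products combine into
$2K_\alpha K^\alpha+2\Omega_\alpha\Omega^\alpha$. Raising an index gives the exact
formula
\begin{equation}\label{ricci}
R^i{}_j=-\frac{\nabla_\alpha\big(\sqrt G\,K^{\alpha i}{}_j\big)}{\sqrt G}
+G^{ik}\Big(\hat R_{kj}[G]+2(\Omega_\alpha\Omega^\alpha)_{kj}-\nabla_{(k}L_{j)}
-L_{k\alpha\beta}L_j^{\alpha\beta}\Big).
\end{equation}
Now $\sqrt G=\Sigma\sqrt h$, $K^\alpha\partial_\alpha=(AK_r+K_t)\partial_r+K_rD$, and
$\Omega_\alpha\Omega^\alpha=-A\,\omega G^{-1}\omega+O(\partial^4)$. This proves
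(\ref{Eij}). The same formula, applied to the boundary metric with the worldlines
in place of the surfaces, gives (\ref{Scov}).

The vector $l=\partial_r$ is null and geodesic, with affine parameter $r$. It has
$B_{ij}\equiv B_{rij}=\frac12G'_{ij}-\omega_{ij}$, and its Raychaudhuri equation is
(\ref{Err}). Moreover $\bar\nabla_il=B_i{}^jE_j+\zeta_il$ with
$\zeta_i=\frac12(a_i+W_i')$, and the transverse part of $\bar\nabla_Dl$ is
$-\frac12L^jE_j$. The identity
$R_{MN}l^N=\bar\nabla_N\bar\nabla_Ml^N-\partial_M(\bar\nabla{\cdot}\,l)$ then gives
\begin{equation}
R_{ri}=\nabla_jB_i{}^j-E_i\tr K_r+\zeta_i'+\zeta_i\tr K_r
+B_i{}^j(L_j-\zeta_j)-\tfrac12L^jB_{ji}.
\end{equation}
At second order the first two terms equal $F'v_i-[y_i+(n-1)W_i]/r^2$. The rest
equal $\frac12W_i''+[(n-2)W_i'+na_i]/(2r)$. Setting $R_{ri}=0$ gives (\ref{Eri}).

\section{Counting in four dimensions}
\label{app:count}

Let $[j]$ denote spin $j$, and let $\pm$ be the sign under $-1\in O(3)$. Expanding
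(\ref{single}),
\begin{equation}
\begin{gathered}
V_1=V_1^+=[2]+[1],\qquad V_2^+=2[2]+[0],\qquad V_2^-=[3]+2[2]+2[1],\\
V_3^+=[4]+2[3]+4[2]+2[1]+[0],\qquad V_4^+=2[4]+2[3]+5[2]+[1]+2[0].
\end{gathered}
\end{equation}
Then $N_k$ is the multiplicity of the even $[2]$ among products of weight $k$. We
use ${\rm Sym}^m[1]=[m]+[m-2]+\dots$, together with
\begin{equation}
\begin{gathered}
{\rm Sym}^2[2]=[4]+[2]+[0],\qquad {\rm Sym}^3[2]=[6]+[4]+[3]+[2]+[0],\\
{\rm Sym}^4[2]=[8]+[6]+[5]+2[4]+2[2]+[0].
\end{gathered}
\end{equation}
At weight two, $V_2^+$ and ${\rm Sym}^2V_1$ give $N_2=2+3=5$. At weight three,
$V_3^+$, $V_2^+\otimes V_1$ and ${\rm Sym}^3V_1$ give $N_3=4+5+4=13$, in agreement
with Sec.~\ref{sec:third}. At weight four, the spaces
\begin{equation}
V_4^+,\quad V_3^+\otimes V_1,\quad {\rm Sym}^2V_2^+,\quad {\rm Sym}^2V_2^-,\quad
V_2^+\otimes{\rm Sym}^2V_1,\quad {\rm Sym}^4V_1
\end{equation}
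give $N_4=5+18+5+15+19+11=73$.

\end{document}
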